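\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title{The Word Problem for Reduced One-Relator Poisson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the prime components of every one-relator Poisson or generic Poisson algebra in characteristic
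zero, and solve its word problem modulo nilpotent elements. We deduce that the associated graded algebra
of a one-relator associative algebra is, up to nilpotent elements, a one-relator Poisson algebra.

\medskip\noindent
\emph{Key words:} word problem; Freiheitssatz; Poisson algebra; generic Poisson algebra;
one-relator algebra; differential algebra

\noindent
\emph{Mathematics Subject Classification:} 17B63; 17A50; 16S15; 12H05
\end{abstract}

\section{Introduction}

Magnus proved two basic theorems on groups with one defining relation: the Freiheitssatz~\cite{Mag30}
and the decidability of the word problem~\cite{Mag32}. Shirshov obtained both for anti-commutative and
for Lie algebras~\cite{ShAC,ShLie} by determining the leading words of a principal ideal.

Over a field of characteristic zero, the Freiheitssatz also holds for associative algebras~\cite{ML},
Poisson algebras~\cite{MLU}, and generic Poisson algebras~\cite{KMS}. In these three cases it was proved
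by solving the defining equation in a large algebra, which does not tell us what the consequences of the
equation are. Gr\"obner--Shirshov methods and algorithmic questions for Poisson algebras were studied
in~\cite{KP,ZCB}, but we know of no earlier analogue of the second theorem of Magnus for an arbitrary
Poisson relator. In this paper we determine all consequences of one relation up to nilpotent elements.

The base field $\Bbbk$ always has characteristic zero. A generic Poisson algebra~\cite{Shest} is a unital
commutative associative algebra with an anti-commutative bracket which is a derivation in each argument.
It is a Poisson algebra if the Jacobi identity holds. The free algebra on a finite set $X$ is the
symmetric algebra $F=S(M)$, where $M$ is the free anti-commutative algebra $\AC(X)$ in the generic case
and the free Lie algebra $\Lie(X)$ in the Poisson case. For $f\in F$, let $(f)$ be the ideal generated by
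$f$ with respect to both operations. Its radical $\sqrt{(f)}$ consists of those $h$ for which $f=0$ implies
$h=0$ in all reduced algebras, that is, algebras without nonzero nilpotent elements.

To each irreducible $g\in F$ we attach a prime ideal $\fp(g)$, its \emph{general component}. Our results
are as follows.
\begin{itemize}\itemsep=2pt
\item Every minimal prime over $(f)$, $f\ne0$, is a general component $\fp(g)$, where $g$ need not divide
$f$. A condition on the Taylor expansion of $f$ tells which $\fp(g)$ occur (Theorem~\ref{thm:comp}).
\item There are finitely many minimal primes and they can be computed. \emph{Membership in $\sqrt{(f)}$
is decidable}, uniformly in $f$ (Theorem~\ref{thm:wp}).
\item Let $f$ be any nonzero element of the free associative algebra $\Bbbk\langle X\rangle$, and let
$\sigma(f)\in S(\Lie(X))$ be its symbol for the Poincar\'e--Birkhoff--Witt (PBW) filtration. Then
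\[
\sqrt{\gr\,(f)}=\sqrt{(\sigma(f))}
\]
(Theorem~\ref{thm:ass}). This gives an explicit linearly independent set of monomials in every nonzero
one-relator associative algebra (Corollary~\ref{cor:ass}).
\end{itemize}

Having just one relator is essential. If $\mathfrak g$ is a finitely presented Lie algebra with
undecidable word problem~\cite{Bokut}, then $S(\mathfrak g)$ is a finitely presented Poisson domain with
undecidable word problem. We stress that we do not solve the word problem in $F/(f)$ itself when this
algebra has nilpotent elements.

The statements on components are modelled on Ritt's component theorem and low power theorem for one
algebraic differential equation; see~\cite{Ritt}, \cite[Chapter~IV]{Kolchin}, and~\cite{Hubert} for
algorithms. We borrow Ritt's Newton polygon process and Levi's counting of weights~\cite{Levi}. The
classical theorems do not apply to $F$. Its derivations do not commute, and $F$ is not a free
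differential algebra, since $\{h,h\}=0$ gives relations between the derivatives of any element $h$.
The key to our proofs is that, at a general zero of one equation, skew symmetry accounts for all
nontrivial relations of this kind. These relations survive both passage to initial forms and
quantization.

\section{Relations in free Lie and anti-commutative algebras}

\subsection{Preliminaries on $\Lie(X)$ and $\AC(X)$}

Assign a positive integer degree to each letter of $X$. Let $U$ be the universal enveloping algebra
$\Bbbk\langle X\rangle$ if $M=\Lie(X)$, and the tensor algebra $T(M)$ if $M=\AC(X)$. Both $M$ and $U$
are graded, with finite-dimensional components. The algebra $U$ acts on $M$ by iterated brackets, and we
write this action as $\theta\circ a$. For a field $Q\supseteq\Bbbk$, we write $M_Q$ and $U_Q$ for the
scalar extensions, and extend $\circ$ bilinearly.

Let $B$ be the basis of $M$ formed by the Lyndon--Shirshov words in the Lie case, and by the normal words
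in the anti-commutative case. Order $B$ by degree and then lexicographically. The \emph{leading word} of a
nonzero element of $M_Q$ is the greatest basis word in its expansion. We say that $w\in B$ \emph{contains}
$u\in B$ if $u$ is a subword of $w$; in the Lie case this refers to the underlying associative words.
We use Shirshov's theorem~\cite{ShAC,ShLie}, whose proof is the same for any degrees of the letters:
\begin{itemize}
\item[(S)] if $r\in M_Q$ is homogeneous with leading word $u$, then the leading words of the elements of
the ideal generated by $r$ are exactly the words of $B$ that contain $u$.
\end{itemize}

In the Lie case, the Fox derivatives $r^x\in U_Q$ of $r\in M_Q$ are defined by $r=\sum_{x\in X}r^xx$.
For every derivation $\delta$ of $M_Q$, induction on the degree gives
\begin{equation}\label{eq:fox}
\delta(r)=\sum_{x}r^x\circ\delta(x).
\end{equation}

\subsection{Aspherical families}

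Let $r_1,\dots,r_m\in M_Q$ be nonzero homogeneous elements, and let $\fr$ be the ideal they generate.
Define $\pi\colon U_Q^m\to\fr$ by $\pi(\theta e_i)=\theta\circ r_i$, where $e_1,\dots,e_m$ is the standard
basis. By anti-commutativity, $\ker\pi$ contains the elements
\begin{equation}\label{eq:kos}
\pi(\alpha)\beta+\pi(\beta)\alpha,\qquad \alpha,\beta\in U_Q^m.
\end{equation}

\begin{definition}
The family $r_1,\dots,r_m$ is \emph{aspherical} if the elements~\eqref{eq:kos} generate the left
$U_Q$-module $\ker\pi$. In the Lie case, it is \emph{independent} if the rows $(r_i^x)_{x\in X}$ are left
linearly independent over $U_Q/\fr U_Q=U(M_Q/\fr)$.
\end{definition}

Both properties are preserved by field extensions. For Lie algebras, the next lemma is a form of
Labute's theorem on one-relator algebras~\cite{Labute} and of standard facts on inert
sequences~\cite{HL}. We give a proof for completeness.

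\begin{lemma}\label{lem:asph}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] An independent family is aspherical.
\item[\rm(b)] An independent family $r_1,\dots,r_m$ in $\Lie(Y)_Q$ remains independent in
$\Lie(Y\sqcup Z)_Q$. If $r$ is a homogeneous element of the ideal generated by $Z$, and $r$ is not in the
ideal generated by the $r_i$, then $r_1,\dots,r_m,r$ is independent. Moreover, some $r^z$, $z\in Z$, is
nonzero modulo the associative ideal generated by $r_1,\dots,r_m,r$.
\item[\rm(c)] A single nonzero homogeneous element of $\Lie(X)_Q$ or $\AC(X)_Q$ is aspherical.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal K$ be the submodule generated by~\eqref{eq:kos}. Since
$\theta\circ r_i-\theta r_i\in\sum_x\fr U_Qx$, we have
\begin{equation}\label{eq:fox2}
(\theta\circ r_i)^x\equiv\theta r_i^x\pmod{\fr U_Q}.
\end{equation}
By independence, every $\xi\in\ker\pi$ therefore has the form $\sum_j a_j\beta_j$ with $a_j\in\fr$ and
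$\beta_j\in U_Q^m$. Modulo $\mathcal K$, the element $\pi(\alpha)\beta\equiv-\pi(\beta)\alpha$ depends
only on $\pi(\alpha)$ and $\pi(\beta)$. This defines a linear map $\wedge^2\fr\to U_Q^m/\mathcal K$,
which sends the cycle $\sum_j a_j\wedge\pi(\beta_j)$ to the class of $\xi$. A boundary
$[a,b]\wedge c-a\wedge[b,c]+b\wedge[a,c]$, where $c=\pi(\gamma)$, goes to $([a,b]-ab+ba)\gamma=0$.
The Lie algebra $\fr$ is free by the Shirshov--Witt theorem, so $H_2(\fr)=0$ and every cycle is a sum of
boundaries. Thus $\xi\in\mathcal K$.

(b) Whether or not we impose $r$, the old quotient Lie algebra is a retract of the new one. By the PBW
theorem the new enveloping algebra is free over the old one, so the old rows remain independent. They
vanish in the columns indexed by $Z$, and enveloping algebras are domains. Hence it remains only to prove
the last assertion.

Suppose that it fails. Since $\deg r^z<\deg r$, all $r^z$ lie in $\fr U_Q$, where $\fr$ is the ideal of
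$\Lie(Y\sqcup Z)_Q$ generated by the $r_i$. Let $\delta$ be the derivation that kills $Y$ and fixes the
letters of $Z$. Then $\delta(r)\in\fr$ by~\eqref{eq:fox}. The ideal $\fr$ is homogeneous in $Z$, and
$\delta$ multiplies each $Z$-homogeneous component of $r$ by a positive integer. So $r\in\fr$,
a contradiction.

(c) For Lie algebras, use (a) and (b) with $Y=\varnothing$. For $\AC(X)_Q$, a nonzero homogeneous
$\xi\in\ker\pi$ has the form $\sum_j a_j\theta_j$ with $a_j\in M_Q$. The bracket $\wedge^2M_Q\to M_Q$ is
injective, so the tensor $\sum_j a_j\otimes\pi(\theta_j)$ is symmetric. It therefore lies in
$\fr\otimes\fr$. After subtracting elements~\eqref{eq:kos} from $\xi$, we may assume that this tensor is
zero. Then $\xi\in M_Q\otimes\ker\pi$, and induction on the degree completes the proof.
\end{proof}

\section{General zeros of (generic) Poisson polynomials}

\subsection{Skew families}

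A \emph{differential algebra} will mean a commutative $\Bbbk$-algebra which is a $U$-module such that $M$
acts by derivations. For example, $F=\Bbbk[B]$ is one, with $a\in M$ acting as $\{a,\cdot\}$. Its
differential ideals are exactly its ideals as a (generic) Poisson algebra. In characteristic zero, the
radical of a differential ideal is differential~\cite[Chapter~I]{Ritt}. By localization, so are its
minimal primes.

Let $K$ be a differential field, and let $R=K\otimes F=K[B]$. A \emph{point} over a differential
$K$-algebra $C$ is a $U$-linear map $\eta\colon M\to C$. It extends to a differential homomorphism
$h\mapsto h(\eta)$ from $R$ to $C$. Points can be added, and multiplied by elements that all the
derivations kill. The inclusion $\psi\colon M\to R$ is a point. The \emph{generic zero} of a prime
differential ideal $\fp$ is the induced point over $\Frac(R/\fp)$.

The \emph{leader} of $h\in R\setminus K$ is the greatest word of $B$ occurring in $h$, and the
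\emph{order} of $h$ is the degree of the leader. Let $R_j$ be the subalgebra generated by the words of
degree at most $j$. Put $\partial_w=\partial/\partial w$ and
\[
\dd h=\sum_{w\in B}\partial_wh\otimes w,\qquad \dd h(h')=\sum_{w\in B}\partial_wh\cdot w(h').
\]
The \emph{top form} of $h$ is the part of $\dd h$ formed by the words $w$ whose degree is the order of $h$.

For $g_1,\dots,g_m\in R\setminus K$, define an $R$-linear map $\Phi\colon R\otimes U^m\to R$ by
$\Phi(\theta e_i)=\theta(g_i)$. It is $U$-linear for the action
$a(c\otimes\alpha)=a(c)\otimes\alpha+c\otimes a\alpha$, $a\in M$. Its image is the differential ideal $I$
generated by the $g_i$.

\begin{definition}
The family $g_1,\dots,g_m$ is \emph{skew} if $\ker\Phi$ contains all the elements
\[
\kappa(\alpha,\beta)=\sum_{w}\big(\partial_w\Phi(\alpha)\otimes w\beta
+\partial_w\Phi(\beta)\otimes w\alpha\big),\qquad\alpha,\beta\in U^m.
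\]
Equivalently, $\dd h(h')+\dd h'(h)=0$ for all $h,h'\in\Phi(U^m)$.
\end{definition}

Every family of nonconstant elements of $F$ is skew, since there $\dd h(h')=\{h,h'\}$.

Define the \emph{weight} of $\theta e_i$ as $\deg\theta$ plus the order of $g_i$. Let $I_j$ be the ideal
of $R_j$ generated by the $\Phi(\alpha)$ with $\alpha\in U^m$ of weight at most $j$.

\begin{proposition}\label{prop:main}
Let $g_1,\dots,g_m$ be a skew family of orders at most $d$, and let $\fq\supseteq I_d$ be a prime ideal of
$R_d$. Let $O=(R_d)_\fq$, with residue field $Q$. Suppose that the top forms of the $g_i$ give an
aspherical family in $M_Q$. Put $\Lambda=O/I_dO$, and let $B'$ be the set of words of degree greater than
$d$ that are not leading words of elements of the ideal $\fr$ generated by this family. Then:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $O\otimes_{R_d}(R_j/I_j)$ is the polynomial algebra $\Lambda[w\in B'\mid\deg w\le j]$ for
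every $j\ge d$; hence $O\otimes_{R_d}(R/I)=\Lambda[B']$;
\item[\rm(b)] over $O\otimes_{R_d}R$, the kernel of $\Phi$ is generated by the elements
$\tau\kappa(\alpha,\beta)$ and $\Phi(\alpha)\otimes\beta-\Phi(\beta)\otimes\alpha$, where $\tau\in U$
and $\alpha,\beta\in U^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\pi$ from the top forms as before, now with coefficients in $R_d$. If $\alpha$ has weight $j$, the
Leibniz rule shows that $\Phi(\alpha)\in R_j$ and that the part of $\dd\Phi(\alpha)$ of degree $j$ is
$\pi(\alpha)$. In particular,
\begin{equation}\label{eq:lin}
\Phi(\alpha)\in\pi(\alpha)+R_{j-1}\qquad\text{if } j>d,
\end{equation}
where $\pi(\alpha)$ is read as a linear form in the words of degree $j$. For homogeneous $\tau$, $\alpha$,
$\beta$ it follows that
\begin{equation}\label{eq:top}
\tau\kappa(\alpha,\beta)=\tau\big(\pi(\alpha)\beta+\pi(\beta)\alpha\big)+\text{terms of smaller weight},
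\end{equation}
where on the right $\tau$ does not act on the coefficients. If the first term has weight $j$, then all
coefficients in~\eqref{eq:top} lie in $R_j$.

Choose a set $\Theta$ of homogeneous elements $\theta e_i\in U^m$ that $\pi$ maps to a $Q$-basis of $\fr$.
By asphericity, $\Theta$ and the first terms on the right of~\eqref{eq:top} span $Q\otimes U^m$. Each
weight component has finite rank, so by Nakayama's lemma they span $O\otimes U^m$. By induction on $j$,
every $\alpha$ of weight at most $j$ is an $(O\otimes_{R_d}R_j)$-linear combination of elements
$\tau\kappa(\beta,\gamma)$ and of elements of $\Theta$ of weight at most $j$. Hence the images of the
latter under $\Phi$ generate $I_j$ after localization.

Let $j>d$. The $\pi(\alpha)$ with $\alpha\in\Theta$ of weight $j$, together with the words of $B'$ of
degree $j$, form a basis of the component of degree $j$ of $M_Q$, and therefore of $O\otimes M$.
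By~\eqref{eq:lin}, these words and the corresponding $\Phi(\alpha)$ are polynomial coordinates on
$O\otimes_{R_d}R_j$ over $O\otimes_{R_d}R_{j-1}$. This proves (a).

The $\Phi(\alpha)$ with $\alpha\in\Theta$ of weight at most $d$ lie in $\fq$, and their differentials are
linearly independent over $Q$, because their parts of highest degree are. So they belong to a regular
system of parameters of $O$. Consequently $\Phi(\Theta)$, ordered by weight, is a regular sequence. The
relations among its members are generated by the $\Phi(\alpha)\otimes\beta-\Phi(\beta)\otimes\alpha$.
This proves (b).
\end{proof}

\begin{corollary}\label{cor:gen}
Let $g\in K[B]$ be skew, with leader $u$ and order $d$. Let $g_1$ be an irreducible factor of $g$ of
multiplicity one that involves $u$. Then
\[
\fp=\{h\in R\mid sh\in I\text{ for some }s\in R_d\setminus g_1R_d\}
\]
is a prime differential ideal, $\fp\cap R_d=g_1R_d$, and the words not containing $u$ are algebraically
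independent over $K$ modulo $\fp$.
\end{corollary}

\begin{proof}
Take $\fq=g_1R_d$. Since $\partial_ug\notin\fq$, the top form has leading word $u$ over $Q$. It is
aspherical by Lemma~\ref{lem:asph}(c). Here $\Lambda=\Frac(R_d/g_1R_d)$, the set $B'$ is described by (S),
and $\fp$ is the kernel of $R\to\Lambda[B']$. It is differential because derivations extend to
localizations.
\end{proof}

For an irreducible $g=g_1\in F$ we denote this ideal by $\fp(g)$ and call it the \emph{general component}
of $g$. To test whether $h\in R_j$ lies in $\fp(g)$ is to test whether it lies in the ideal generated by
$I_j$ in $\Lambda\otimes_{R_d}R_j$. This is a polynomial ring in finitely many variables over the field
$\Lambda$, so the test is effective.

\begin{remark}
Suppose $f\in F$ involves $x_n$. If $\deg x_n$ is large, then the leader $u$ of $f$ involves $x_n$. Apply
Corollary~\ref{cor:gen} to an irreducible factor of $f$ with leader $u$. It follows that $(f)$ contains no
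nonzero element free of $x_n$, which is the Freiheitssatz of~\cite{KMS,MLU}.
\end{remark}

\subsection{Lifting zeros of initial forms}

Let $M$ act coefficientwise on the field $\bigcup_nK((\eps^{1/n}))$ of Puiseux series. Let $\eta$ be a
point over some $K((\eps^{1/n}))$, and let $\rho\in\mathbb Q$. For $0\ne f\in F$ we can write
\[
f(\eta+\eps^\rho\psi)=\eps^\nu\varphi+\text{higher powers of }\eps,\qquad 0\ne\varphi\in K[B].
\]
We call $\varphi$ the \emph{initial form} of $f$ at $(\eta,\rho)$. If a partial derivative
$\partial^{\mathbf a}\varphi$ is nonzero, then it is the initial form of $\partial^{\mathbf a}f$.
The \emph{multiplicity} of a zero $\zeta$ of $\varphi$ is the least total degree of a monomial of
$\varphi(\zeta+\psi)$, viewed as an ordinary polynomial in the variables $B$.

\begin{lemma}\label{lem:init}
Let $\varphi$ be a nonconstant initial form with leader $u$. Let $\varphi_1$ be an irreducible factor that
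involves $u$ and occurs with exponent $e$. Then $\varphi$ has a zero $\zeta$ of multiplicity at most $e$
over a differential extension field of $K$, such that the values $\zeta(w)$ of the words $w$ not containing
$u$ are algebraically independent over $K$.
\end{lemma}

\begin{proof}
The map $\iota(h)=h(\eta+\eps^\rho\psi)$ is a differential homomorphism, and
$\partial_w\iota(h)=\eps^\rho\iota(\partial_wh)$. Hence
\[
\dd\iota(h)\big(\iota(h')\big)+\dd\iota(h')\big(\iota(h)\big)
=\eps^\rho\iota\big(\{h,h'\}+\{h',h\}\big)=0.
\]
Take $h=\theta(f)$ and $h'=\theta'(f)$, and compare the coefficients of $\eps^{2\nu}$. We see that every
nonconstant initial form is skew. In particular $g=\partial_u^{e-1}\varphi$ is skew, and $\varphi_1$ is a
factor of $g$ of multiplicity one. Let $\zeta$ be the generic zero of the ideal from
Corollary~\ref{cor:gen}. Then $\varphi(\zeta)=0$ and $\partial_u^e\varphi(\zeta)\ne0$.
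\end{proof}

\begin{proposition}\label{prop:lift}
Let $\varphi$ be the initial form of $f$ at $(\eta,\rho)$, and let $\zeta$ be any zero of $\varphi$ over a
differential extension field of $K$. Then $f$ has a zero $\eta+\eps^\rho\zeta+o(\eps^\rho)$ over
$K'((\eps^{1/n'}))$, for some $n'$ and some further differential extension $K'$.
\end{proposition}

Here $o(\eps^\rho)$ denotes a point whose values involve only exponents greater than $\rho$.

\begin{proof}
We enlarge $K$ whenever necessary. Replacing $\eta$ by $\eta+\eps^\rho\zeta$, we may assume that
$\zeta=0$. We use induction on the multiplicity $\mu$ of this zero, for all $f$ at once. Put
$G=\eps^{-\nu}f(\eta+\eps^\rho\psi)$.

Let $\mu=1$, and let $\ell\ne0$ be the linear part of $\varphi$. We have $G\in K[[t]][B]$ for some root $t$
of $\eps$. Suppose that $z_s$ is a point with values in $tK[[t]]$ and that
$G(z_s)\equiv bt^s\pmod{t^{s+1}}$, where $b\in K$. We can start with $z_1=0$. Then
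\[
G(z_s+t^s\psi)\equiv t^s(b+\ell)\pmod{t^{s+1}}.
\]
So $b+\ell$ is an initial form of $f$, and it has a zero $\zeta_s$ by Lemma~\ref{lem:init}. For
$z_{s+1}=z_s+t^s\zeta_s$ we get $G(z_{s+1})\equiv0\pmod{t^{s+1}}$. The limit of the $z_s$ is a zero of $G$,
with coefficients in the union of the fields used.

Let $\mu>1$. Choose a multi-index $\mathbf a$ with $|\mathbf a|=\mu-1$ such that
$\partial^{\mathbf a}\varphi$ has a nonzero linear part. By the case $\mu=1$, we can change $\eta$ by
$o(\eps^\rho)$ so that $(\partial^{\mathbf a}f)(\eta)=0$. This does not change $\varphi$. If now
$f(\eta)=0$, we are done. Otherwise, let $v_j$ be the $\eps$-adic valuation of the homogeneous part of $G$
of total degree $j$. Then $v_j>0$ for $j<\mu$, $v_\mu=0$, and $v_j\ge0$ for $j>\mu$. Put
\[
\rho'=\min_{j<\mu}\frac{v_j}{\mu-j},\qquad 0<\rho'<\infty.
\]
The initial form $\varphi'$ of $f$ at $(\eta,\rho+\rho')$ has total degree $\mu$ and is not homogeneous.
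Moreover, $\partial^{\mathbf a}\varphi'$ is a nonzero linear form with no constant term. If $\varphi'$ were
a scalar multiple of the $\mu$-th power of a polynomial of degree one, that polynomial would be
proportional to $\partial^{\mathbf a}\varphi'$, and $\varphi'$ would be homogeneous. So all irreducible
factors of $\varphi'$ occur with exponents less than $\mu$. By Lemma~\ref{lem:init}, $\varphi'$ has a zero
of multiplicity less than $\mu$. By induction, $f$ has a zero $\eta+o(\eps^\rho)$.
\end{proof}

\section{The word problem for (generic) Poisson algebras}

Let $\fp$ be a prime differential ideal of $F$, let $K=\Frac(F/\fp)$, and let $\eta$ be the generic zero.
For $h\in\fp$, the linear part of $h(\eta+\psi)$ is
\[
\ell_h=\sum_w(\partial_wh)(\eta)\,w\in K[B].
\]

\begin{theorem}\label{thm:comp}
Let $0\ne f\in\fp$, and let $\varphi$ be the homogeneous part of $f(\eta+\psi)$ of lowest total degree
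$\mu$. Then $\fp$ is a minimal prime over $(f)$ if and only if $\fp=\fp(g)$ for an irreducible $g\in F$
such that $\varphi=c\,\ell_g^{\,\mu}$ for some $c\in K$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $u$ be the least word for which $\fp\cap\Bbbk[w\mid w\le u]\ne0$. The values
$\eta(w)$, $w<u$, are algebraically independent. Hence this intersection is generated by an irreducible
$g$ with leader $u$, and $\partial_ug\notin\fp$. For every $h\in\fp$, the coefficients of $\ell_h$ give a
linear relation between the differentials of the $\eta(w)$ in $\Omega_{K/\Bbbk}$. Those with $w<u$ are
linearly independent. Therefore:
\begin{equation}\label{eq:prop}
\text{if $h\in\fp$ and $\ell_h$ involves only words $w\le u$, then $\ell_h\in K\ell_g$.}
\end{equation}

Let $u'$ be the leader of $\varphi$. If $|\mathbf a|=\mu-1$, then $\partial^{\mathbf a}f\in\fp$ and
$\partial^{\mathbf a}\varphi=\ell_{\partial^{\mathbf a}f}$. One of these linear forms has leader $u'$, so
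$u'\ge u$ by~\eqref{eq:prop}.

Now $\varphi$ is the initial form of $f$ at $(\eta,1)$. Take its zero $\zeta$ from Lemma~\ref{lem:init},
and lift it by Proposition~\ref{prop:lift} to a zero $\eta+\eps\zeta+o(\eps)$ of $f$. The elements of $F$
vanishing at this point form a prime ideal. It contains $(f)$, and setting $\eps=0$ shows that it is
contained in $\fp$. By minimality it equals $\fp$. Taking the coefficient of $\eps$, we obtain
\begin{equation}\label{eq:tan}
\ell_h(\zeta)=0\qquad\text{for all }h\in\fp.
\end{equation}
The values $\zeta(w)$, $w<u'$, are algebraically independent over $K$, so $\ell_g(\zeta)=0$ forces $u'=u$.
By~\eqref{eq:prop}, all derivatives of $\varphi$ of order $\mu-1$ are multiples of $\ell_g$. Hence
$\varphi=c\,\ell_g^{\,\mu}$.

Suppose that $\fp$ contains a nonzero polynomial in the words not containing $u$. Choose such an $h$ of
least total degree. Then $\ell_h\ne0$, and~\eqref{eq:tan} contradicts the choice of $\zeta$. Thus these
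words are algebraically independent modulo $\fp$. Use the notation of Corollary~\ref{cor:gen} for $R=F$.
We get $\fp\cap R_d=gR_d$, so $\fp\supseteq\fp(g)$. The resulting map $\Lambda[B']\to K$ is injective, by
the same algebraic independence. Hence $\fp=\fp(g)$.

\emph{Sufficiency.} By the proof of Proposition~\ref{prop:main}, the maximal ideal $\fm$ of $F_\fp$ is
generated by a set of elements $\theta(g)$, including $g$, whose linear parts $\ell_{\theta(g)}$ are
linearly independent. An element of $\fm^j$ is a form of degree $j$ in these generators. The part of degree
$j$ of its Taylor expansion at $\eta$ is the same form in the $\ell_{\theta(g)}$, with coefficients reduced
modulo $\fm$. Applying this to $f$ for $j=1,\dots,\mu$ in turn, we find that
$g^\mu\in fF_\fp+\fm^{\mu+1}$.

Let $C=F_\fp/(f)F_\fp$. Consider products $\theta_1(g)\cdots\theta_s(g)$, with $\theta_i$ taken from a
homogeneous basis of $U$. Call $s$ the length of the product and $\sum\deg\theta_i$ its weight. In $C$, the
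element $g^\mu$ is a $C$-linear combination of products of length greater than $\mu$. Let $b\ge1$ bound
their weights.

Let $y$ be a differential indeterminate. In the symmetric algebra $S(Uy)$, each $\theta y$ is nilpotent
modulo the differential ideal generated by $y^\mu$. There are finitely many basis elements $\theta$ of
degree at most $2b$. So for some $s$, every product of $s$ such $\theta y$ lies in this ideal. A product of
length $2s$ and weight at most $2sb$ has at least $s$ factors of weight at most $2b$. Hence it is a
combination of multiples of the $\theta(y^\mu)$, which may be taken homogeneous in length and weight.

Substitute $g$ for $y$ and use the expression for $g^\mu$. In $C$, our product becomes a combination of
products of length at least $2s+1$ and weight at most $(2s+1)b$. In each of them, the $2s$ factors of
smallest weight have total weight at most $2sb$. Let $\mathfrak a\subseteq C$ be generated, as an ordinary
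ideal, by the finitely many products of length $2s$ and weight at most $2sb$. We have shown that
$\mathfrak a\subseteq\fm\mathfrak a$. By Nakayama's lemma $\mathfrak a=0$, so $g^{2s}=0$ in $C$. Then all
$\theta(g)$ are nilpotent in $C$, and $\fp$ is minimal.
\end{proof}

For example, $\fp(y)=(y)$ is a minimal prime over $(\{x,y\}^2-4y)$, where $\varphi=-4y$. It is not minimal
over $(\{x,y\}^2-4y^3)$, where $\varphi=\{x,y\}^2$.

\begin{theorem}\label{thm:wp}
Let $F$ be a free Poisson or free generic Poisson algebra, and let $f\in F\setminus\Bbbk$. There are only
finitely many minimal primes $\fp(g_1),\dots,\fp(g_s)$ over $(f)$. If $\Bbbk$ is finitely generated over
$\mathbb Q$, there is an algorithm which computes $g_1,\dots,g_s$ from $f$, and an algorithm which decides,
given $f$ and $h$, whether $h\in\sqrt{(f)}$.
\end{theorem}

\begin{proof}
Let $d$ be the order of $f$. For a word $u$ occurring in $f$ and $0\le j<\deg_uf$, put
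$f'=\partial_u^jf$. In the finitely generated polynomial ring $R_d\subset F$, take the ordinary ideal
generated by $f'$ and all $\partial_wf'$ with $w>u$. Saturate it with respect to $\partial_uf'$, and let
$E(u,j)$ be the intersection of the result with $\Bbbk[w\mid w\le u]$.

We claim that $E(u,j)\ne0$. Otherwise some prime ideal of $R_d$ contains $f'$ and the $\partial_wf'$ with
$w>u$, does not contain $\partial_uf'$, and meets $\Bbbk[w\mid w\le u]$ trivially. In its residue field,
differentiating $f'=0$ gives a nontrivial linear relation between the differentials of the algebraically
independent elements $w\le u$. This is impossible in characteristic zero.

Choose a nonzero element of each $E(u,j)$, and let $\mathcal G$ be the finite set of their irreducible
factors. Let $\fp(g)$ be a minimal prime, with $g$ and $\mu$ as in Theorem~\ref{thm:comp}, and let $u$ be
the leader of $g$. Then $f'=\partial_u^{\mu-1}f$ lies in $\fp(g)$, and $\ell_{f'}$ is a nonzero multiple of
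$\ell_g$. Thus $\partial_wf'\in\fp(g)$ for $w>u$, while $\partial_uf'\notin\fp(g)$. It follows that
$E(u,\mu-1)\subseteq\fp(g)$, so $g$ divides all elements of $E(u,\mu-1)$. Hence $g\in\mathcal G$, up to a
scalar.

The set $\mathcal G$ is computed by elimination and factorization in ordinary polynomial rings. Membership
in $\fp(g)$ is decidable, so we can test the condition of Theorem~\ref{thm:comp} for each $g\in\mathcal G$.
Finally, $\sqrt{(f)}=\fp(g_1)\cap\dots\cap\fp(g_s)$.
\end{proof}

The assumption on $\Bbbk$ is no real restriction. Any $f$ and $h$ are defined over a finitely generated
field, and the condition $h\in\sqrt{(f)}$ is not affected by field extension.

\section{One-relator associative algebras}

From now on we work in the Lie case and write $F(Y)=S(\Lie(Y))$. We shall quantize the general components
and solve associative equations in the resulting skew fields. The localization and completion that we use
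go back to Cohn~\cite{Cohn} and Lichtman~\cite{Licht}. The idea of solving equations in a skew field of
series with commutative leading terms is due to Makar-Limanov~\cite{ML}.

\subsection{Quantization of general zeros}

Let $t$ be a root of an indeterminate $\hbar$. We extend scalars to a further root of $\hbar$ whenever
necessary. A \emph{quantum algebra} is a $t$-adically complete torsion-free $\Bbbk[[t]]$-algebra which is
commutative modulo $\hbar$. It has the bracket $\{a,b\}=\hbar^{-1}(ab-ba)$. Its reduction modulo $t$ is a
Poisson algebra, and the reduction of $a$ is denoted by $\bar a$.

The free quantum algebra $A(Y)$ is the completion of the algebra generated by $\Lie(Y)$ with the relations
$ab-ba=\hbar[a,b]$. By the PBW theorem it is torsion-free, with reduction $F(Y)$. Let $S$ be a
multiplicative set of nonzero elements of $F(Y)$. In $A(Y)/t^jA(Y)$ every operator $\ad a$ is nilpotent, so
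the preimage of $S$ is an Ore set of regular elements. The inverse limit of the localizations is a quantum
algebra $A(Y)_S$ with reduction $S^{-1}F(Y)$. The algebra $U$ acts on it through the bracket.

\begin{definition}
A \emph{presentation} consists of the following data.
\begin{itemize}\itemsep=0pt
\item A finite graded alphabet $Y$, elements $g_1,\dots,g_m\in F(Y)$, a number $d$ and a prime $\fq$ as in
Proposition~\ref{prop:main}, such that the top forms are independent and $\Lambda$ is a field. We write
$\fp$ for the kernel of $F(Y)\to\Lambda[B']$, and put $S=F(Y)\setminus\fp$ and $P=\Lambda(B')$.
\item Elements $\hat g_1,\dots,\hat g_m\in A(Y)_S$ with reductions $g_1,\dots,g_m$.
\end{itemize}
\end{definition}

Let $Z$ be a finite set of new letters, all of the same degree $N>d$. Let $B'_Z$ be the set of basis words
in $Y\sqcup Z$ that involve $Z$ and are not leading words of the ideal generated by the top forms. This
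ideal is homogeneous in $Z$, so $B'_Z$ does not depend on $N$. Let $J\subseteq A(Y\sqcup Z)_S$ be the set
of all $t$-adically convergent sums $\sum a_{\theta,i}\,\theta(\hat g_i)$. Put
$D\langle Z\rangle=A(Y\sqcup Z)_S/J$, and write $D$ when $Z=\varnothing$. We call $D$ a \emph{presented
algebra}.

\begin{lemma}\label{lem:flat}
The set $J$ is an ideal, and $D\langle Z\rangle$ is a quantum algebra whose reduction is the polynomial
algebra $P[B'_Z]$. In particular, $D[\hbar^{-1}]$ is a skew field.
\end{lemma}

\begin{proof}
Write $A=A(Y\sqcup Z)_S$. The completed smash product $A\hat\otimes U$ acts on $A$. We claim that for each
$b\in A$ there is $\delta_b\in A\hat\otimes U$ which acts as $\{b,\cdot\}$ and has reduction $\dd\bar b$.
This is clear for scalars and Lie elements. If $\delta_b$ exists, then $b-\hbar\delta_b$ acts as right
multiplication by $b$. So we can take
\[
\delta_{bb'}=b\,\delta_{b'}+(b'-\hbar\delta_{b'})\delta_b,\qquad
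\delta_{b^{-1}}=-(b-\hbar\delta_b)^{-1}b^{-1}\delta_b.
\]
Passing to sums $\sum_jt^jb_j$ proves the claim.

Define $\hat\Phi\colon A\hat\otimes U^m\to A$ by $a\otimes\theta e_i\mapsto a\,\theta(\hat g_i)$. Its image
$J$ is stable under $A\hat\otimes U$, and hence under right multiplication. The kernel of $\hat\Phi$
contains
\[
\tau\big(\delta_{\hat\Phi(\alpha)}\beta+\delta_{\hat\Phi(\beta)}\alpha\big),\qquad
\hat\Phi(\alpha)\otimes\beta-\hat\Phi(\beta)\otimes\alpha-\hbar\,\delta_{\hat\Phi(\alpha)}\beta.
\]
By Lemma~\ref{lem:asph}, Proposition~\ref{prop:main} applies to the alphabet $Y\sqcup Z$. By its part (b),
the reductions of these elements generate $\ker\Phi$. So if $\hat\Phi(\xi)\in tA$, we can subtract an
element of $\ker\hat\Phi$ from $\xi$ to make it divisible by $t$. Thus $J\cap tA=tJ$. It follows that $J$
is closed and $A/J$ is torsion-free. Part (a) of the proposition identifies the reduction.
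\end{proof}

An element $G\in D\langle Z\rangle$ can be evaluated at any tuple from a quantum algebra containing $D$.
It is a convergent sum $\sum_jG_j$ of its components of degree $j$ in the letters $Z$. We call this degree
the \emph{$Z$-degree}. By an \emph{extension} of $D$ we mean a presented algebra containing $D$.

\begin{lemma}\label{lem:ext}
Every nonconstant $\varphi\in P[B'_Z]$ has an irreducible factor $\varphi_1$ with the following property.
Each $G'\in D\langle Z\rangle$ with reduction $\varphi_1$ has a zero $\zeta$ in an extension of $D$ such
that the lowest $Z'$-degree in $\varphi(\bar\zeta+z')$ equals the exponent of $\varphi_1$ in $\varphi$.
Here $Z'$ is a new copy of $Z$.
\end{lemma}

\begin{proof}
Up to scalars from $P$, which lift to units of $D$, the irreducible factors of $\varphi$ are the images of
polynomials in $B'_Z$ with coefficients in $S$. Take $N$ greater than $d$ and than the orders of all these
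coefficients. Let $\varphi_1$ be a factor involving the leader of $\varphi$. Let $g\in F(Y\sqcup Z)$ be the
polynomial representing it, and let $d'\ge N$ be its order.

By Proposition~\ref{prop:main}(a), inverting $S\cap R_{d'}$ in $R_{d'}/I_{d'}$ gives the polynomial ring in
the words of $B'_Z$ of degree at most $d'$, over a subfield of $P$. This ring contains all the factors of
$\varphi$. Let $\fq'\subset R_{d'}$ be the preimage of the prime ideal generated there by $\varphi_1$. The
top form $r$ of $g$ at $\fq'$ is a nonzero combination of words of $B'_Z$, so it is not in the ideal of the
old top forms. By Lemma~\ref{lem:asph}(b), the enlarged family is independent. The new ring $\Lambda'$ is
the fraction field of $R_{d'}/\fq'$.

Since $r$ lies in the ideal generated by $Z$, no new leading words in the alphabet $Y$ appear. Hence
$\Lambda[B']$ embeds in the new field $P'$, that is, $\fp'\cap F(Y)=\fp$. Lift $G'$ to an element
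$\hat g\in A(Y\sqcup Z)_S$ with reduction $g$. We obtain a presentation on the alphabet $Y\sqcup Z$, with
an algebra $D'$. The map $D\to D'$ is injective, because it is so modulo $t$. The image $\zeta$ of $Z$ in
$D'$ is a zero of $G'$. The other irreducible factors of $\varphi$ are not in $\fq'$, so they do not vanish
at $\bar\zeta$.

It remains to show that $\varphi_1(\bar\zeta+z')$ has a nonzero component of $Z'$-degree one. This
component is the image of $\lambda=\sum_w(\partial_wg)(\bar\zeta)\,\delta(w)$, where $\delta$ is the
derivation that sends each $z$ to $z'$ and kills the other letters. If the image is zero, then $\lambda$ is
a $P'$-linear combination of the elements $\Phi(\alpha)$, $\alpha\in\Theta$, that are linear in $Z'$. Here
$\Theta$ is as in the proof of Proposition~\ref{prop:main}. In that case the part of $\lambda$ of highest
degree lies in the ideal of the top forms. By~\eqref{eq:fox} this part is $\sum_zr^z\circ z'$, and its Fox
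derivative with respect to $z'$ is $r^z$. By~\eqref{eq:fox2}, all $r^z$ then lie in the associative ideal
of the top forms. This contradicts Lemma~\ref{lem:asph}(b).
\end{proof}

\subsection{Solving associative equations}

We use the following rescaling. Let $v$ be the $t$-adic valuation, normalized by $v(\hbar)=1$. Suppose
that $H=\sum_jH_j\in D\langle Z\rangle$, that $H_0\ne0$, and that $\bar H$ is nonzero with lowest
$Z$-degree $e\ge1$. Put
\begin{equation}\label{eq:resc}
\rho=\min_{j<e}\frac{v(H_j)}{e-j}>0,\qquad H^*=\hbar^{-e\rho}H(\hbar^\rho z).
\end{equation}
Then $H^*\in D\langle Z\rangle$. Its reduction has $Z$-degree $e$, has highest component $\bar H_e$, and is
not homogeneous.

\begin{proposition}\label{prop:solve}
If $G\in D\langle Z\rangle$ has a nonconstant reduction, then $G$ has a zero in an extension of $D$.
\end{proposition}

\begin{proof}
We use induction on the $Z$-degree $\mu$ of $\varphi=\bar G$. Call $\varphi$ a \emph{pure power} if
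$\varphi=c(\ell+b)^\mu$, where $b,c\in P$ and $\ell$ is homogeneous of $Z$-degree one.

Suppose first that $\varphi$ is not a pure power. Then the factor $\varphi_1$ from Lemma~\ref{lem:ext} has
exponent $e<\mu$. Apply the lemma to any lift of $\varphi_1$, and put $H=G(\zeta+z')$. If $H_0=0$, we are
done. Otherwise $H^*$ has a zero by induction, and this gives a zero of $G$.

Suppose now that $\varphi=c(\ell+b)^\mu$. By adding letters to the presentation without adding relations,
we may assume that $D$ contains a tuple $a$ with $\ell(\bar a)\ne0$. The element
\[
G'=\frac{d^{\mu-1}}{ds^{\mu-1}}\,G(z+sa)\Big|_{s=0},
\]
where $s$ is a central indeterminate, has reduction $\mu!\,c\,\ell(\bar a)^{\mu-1}(\ell+b)$. Let $\zeta$ be
its zero from Lemma~\ref{lem:ext}, and put $H=G(\zeta+z')$. Then $H_{\mu-1}(a)=0$ and
$\bar H=c\,\ell^\mu$. If $H_0=0$, which is always so for $\mu=1$, we are done. Otherwise consider the
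reduction of $H^*$. At $\bar a$, its component of degree $\mu$ is nonzero and its component of degree
$\mu-1$ vanishes. A pure power with these properties is homogeneous, whereas this reduction is not. So the
first case applies to $H^*$.
\end{proof}

Give $\Bbbk\langle X\rangle=U(\Lie(X))$ the PBW filtration, whose $p$-th term is spanned by the products of
at most $p$ Lie elements. The associated graded algebra is the free Poisson algebra $F(X)$. For
$0\ne h\in\Bbbk\langle X\rangle$, let $\sigma(h)\in F(X)$ be its symbol. The symbols of the elements of a
two-sided ideal $(f)$ span a Poisson ideal $\gr\,(f)$.

\begin{theorem}\label{thm:ass}
For every nonzero $f\in\Bbbk\langle X\rangle$ we have $\sqrt{\gr\,(f)}=\sqrt{(\sigma(f))}$.
\end{theorem}

\begin{proof}
Clearly $(\sigma(f))\subseteq\gr\,(f)$. We must show that each minimal prime $\fp$ over $(\sigma(f))$
contains $\gr\,(f)$. By Theorem~\ref{thm:comp}, $\fp=\fp(g)$ for an irreducible $g$. By
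Lemma~\ref{lem:asph}(b) and the proof of Corollary~\ref{cor:gen}, $g$ and any lift of it give a
presentation on the alphabet $X$ with prime ideal $\fp$. Let $D$ be its algebra, and let $\eta$ be the
image of $X$ in $D$.

If $h\in\Bbbk\langle X\rangle$ has PBW degree $p$, then $\hat h=\hbar^ph(\hbar^{-1}x)$ is an element of
$A(X)$ with reduction $\sigma(h)$. Let $Z$ be a copy of $X$, and put
$H=\hat f(\eta+z)\in D\langle Z\rangle$. All basis words in $Z$ alone belong to $B'_Z$, so $\hat f(z)$ has
a nonzero reduction. Translation by $\eta$ is an automorphism of $D\langle Z\rangle$, so $\bar H\ne0$.
Also $\bar H_0=0$, since $\sigma(f)\in\fp$.

If $H_0=0$, put $\eta'=\eta$. Otherwise apply Proposition~\ref{prop:solve} to the element $H^*$
from~\eqref{eq:resc}. In both cases an extension $D'$ of $D$ contains a tuple $\eta'\equiv\eta\pmod t$ with
$\hat f(\eta')=0$. The homomorphism $\Bbbk\langle X\rangle\to D'[\hbar^{-1}]$, $x\mapsto\hbar^{-1}\eta'$,
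kills $f$. Hence $\hat h(\eta')=0$ for every nonzero $h\in(f)$. Reducing modulo $t$, we get
$\sigma(h)\in\fp$.
\end{proof}

The radicals cannot be omitted. For $f=x^2-y$, the ideal $(f)$ contains $xy-yx$, whose symbol is not in
$(x^2)$. By Theorem~\ref{thm:wp}, the ideal $\sqrt{\gr\,(f)}$ and its prime components can be computed from
$f$. We also get the following extension of one half of Shirshov's theorem to arbitrary associative
relators, homogeneous or not.

\begin{corollary}\label{cor:ass}
Let $f\in\Bbbk\langle X\rangle\setminus\Bbbk$, and let $u$ be the leader of $\sigma(f)$. Then the PBW
monomials in the Lyndon--Shirshov words not containing $u$ are linearly independent in
$\Bbbk\langle X\rangle/(f)$.
\end{corollary}

\begin{proof}
Let $g$ be an irreducible factor of $\sigma(f)$ with leader $u$. By Theorem~\ref{thm:ass},
$\gr\,(f)\subseteq\fp(g)$. The symbol of a nontrivial combination of the given monomials is a nonzero
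polynomial in the words not containing $u$. By Corollary~\ref{cor:gen}, it does not lie in $\fp(g)$.
\end{proof}

For $f=u$ these monomials form a basis, by (S) and the PBW theorem. So in general the set cannot be
enlarged.

\end{document}
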